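# Equilibrium Existence in Network Creation on Host Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Network Creation Game, selfish agents buy edges at a price $\alpha$ in order to be close to all other agents. If all edges are available and equally long, then equilibria are easy to find. Often, however, a host network dictates which edges can be built and how long they are. The quality of equilibria on host networks has been studied since Demaine et al. [STACS 2009], but it has remained open whether an equilibrium always exists.

We settle this question for every edge price. As our main result, we show that all unweighted host networks have a pure Nash equilibrium if and only if $\alpha\le 1$, and that deciding existence is $\Sigma_2^p$-complete for every fixed $\alpha>1$. For complete host networks with lengths 1 and 2, existence was known for $\alpha\le1$ and $\alpha\ge3$. We prove $\Sigma_2^p$-completeness in the entire remaining range, and for every $\alpha>0$ if arbitrary metrics are allowed. In the bilateral game, pairwise stable networks can also fail to exist. Deciding their existence is NP-complete for every $\alpha>1$ on unweighted hosts and for every $\alpha>0$ on metric hosts.

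## 1 Introduction

Many networks have no designer. They are assembled by agents who pay for their own links and who benefit from the links of others. Game-theoretic network formation predicts the outcome of such a process by its equilibria, and it measures the loss due to selfishness by comparing equilibria with optimal networks. Both steps presuppose that there is an equilibrium.

In the Network Creation Game (NCG) of Fabrikant et al. [7] this is no concern, since a clique or a star is always stable. Both networks rely on the assumption that any two agents can be linked at the same price. Physical and social networks violate this assumption, and therefore the game was extended to host networks, first unweighted [6] and later weighted [2]. For these models the Price of Anarchy has been analyzed in detail, while existence is known only in special cases.

Friedrich, Gawendowicz, Lenzner and Melnichenko [9] drew attention to this gap. They studied the inverse game, in which agents like edges and want to be far from each other, and proved that every host network with $n$ nodes has a pairwise stable state if $\alpha\le n/3$. They noted that no existence statement is available for the NCG on host networks. We show that the analogue of their theorem is false for every $\alpha>1$, both with unilateral and with bilateral edge formation.

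### 1.1 Model and Notation

A *host network* is a connected undirected network $H=(V,E_H)$ with positive edge lengths $\ell$. Its $n$ nodes are the *agents*, and $\alpha>0$ is the *edge price*. For a spanning subnetwork $G$, let $d_G$ denote shortest-path distance and let $d_G(u,V)=\sum_{v\in V}d_G(u,v)$. The *gain* or *loss* of an agent from a change of the network is the decrease or increase of this sum. As in [9], only connected networks count as outcomes. A deviation that disconnects the network has infinite cost.

In the *unilateral game*, each agent $u$ buys the edges to a set $S_u$ of its host neighbors. The network $G$ consists of all bought edges, and the cost of $u$ is
$$\alpha\sum_{v\in S_u}\ell(uv)+d_G(u,V).$$
A *Nash equilibrium* (NE) is a pure strategy profile with a connected network in which every agent plays a best response. No edge is bought twice in an NE.

In the *bilateral game*, both endpoints of each edge $e$ of $G$ pay $\alpha\ell(e)$. A connected network is *pairwise stable* [12] if no agent lowers its cost by deleting an incident edge, and no missing host edge lowers the cost of one endpoint without raising the cost of the other. (In [9, 10], an addition must strictly help both endpoints. Our proofs also cover that variant, except for unweighted hosts with $\alpha=2$.)

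A host network is *unweighted* if all lengths are 1. It is *metric* if it is complete and satisfies the triangle inequality. A *1-2 host* is a complete host with all lengths in $\{1,2\}$.

Existence statements hold for real $\alpha$, and complexity statements refer to fixed rational $\alpha$. Existence of an NE is in $\Sigma_2^p$: guess a profile and check all deviations. Existence of a pairwise stable network is in NP. So only hardness has to be proved.

### 1.2 Related Work

On the unweighted complete host, equilibria exist in the unilateral game [7] and in the bilateral game of Corbo and Parkes [5]. Improving moves can cycle [13], but such cycles do not exclude equilibria. Demaine et al. [6] introduced unweighted host networks and bounded the Price of Anarchy. Their cooperative variant, where anybody may contribute to any edge, always has a stable state by a potential argument.

Closest to our work is the paper of Bilò, Friedrich, Lenzner and Melnichenko [2] on weighted hosts. They prove that an NE exists for tree metrics, and for 1-2 hosts if $\alpha\le1$ or $\alpha\ge3$. For metric hosts they obtain $3(\alpha+1)$-approximate equilibria. They leave existence open for unweighted hosts, for 1-2 hosts with $1<\alpha<3$, and for metric hosts. Friedemann et al. [8] construct approximate equilibria in Euclidean space. Gawendowicz, Lenzner and Weyand [10] study the bilateral game on weighted hosts and list existence as open for both games.

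Non-existence and NP-hardness are known for other cost functions. Moscibroda, Schmid and Wattenhofer [15] prove them for directed links and stretch costs, Laoutaris et al. [14] for directed links with budgets and individual preferences, and Berger et al. [1] for greedy routing. Pairwise stable networks need not exist for general utilities [11]. In our games, edges are undirected and every agent values all other agents equally.

We borrow several ideas. Encoding covering problems in best responses is standard [2, 7]. Clusters of nearby points appear in [15], and the spanner bound in Section 4.2 is from [2, 10]. Odd cycles of agents who free-ride on each other are a familiar obstruction to equilibria, for example in public goods games on directed networks [16].

### 1.3 Our Contribution

Table 1 summarizes our results. Every completeness entry comes with a host network that has no equilibrium.

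| Host networks | Edge price | Nash equilibrium | Pairwise stable network |
|---|---|---|---|
| unweighted clique | $\alpha>0$ | exists [7] | exists [5] |
| unweighted | $\alpha\le1$ | exists [T. 5] | exists [T. 5] |
| unweighted | $\alpha>1$ | **$\Sigma_2^p$-complete** [T. 5] | **NP-complete** [T. 5] |
| 1-2 | $\alpha\le1$ or $\alpha\ge3$ | exists [2] | not considered |
| 1-2 | $1<\alpha<3$ | **$\Sigma_2^p$-complete** [T. 7] | not considered |
| metric | $\alpha>0$ | **$\Sigma_2^p$-complete** [T. 10] | **NP-complete** [T. 10] |

*Table 1: Equilibrium existence on host networks. The bold entries are our main results.*

In particular, unless the polynomial hierarchy collapses, the existence of an NE has no short certificates, and neither does its absence.

All proofs go through an auxiliary *covering game*, in which every player needs its neighborhood to hit certain sets. The main difficulty is the unilateral case. An agent who profits from another agent's edge can pay for that edge itself, and this tends to repair any cycle of free-riding. We therefore transmit influence through large bundles of edges, of which each recipient is willing to pay for at most two. A coordination effect then forces groups of players to act almost unanimously. Section 2 carries this out. Sections 3 and 4 show that the three classes of host networks simulate every covering game.

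## 2 Covering Games

A *covering game* $\Gamma$ consists of a graph $K$ on a set of at least three *players* and, for each player $v$, a list of *clauses*. Each clause is a nonempty subset of the neighborhood $N_K(v)$. A set $T\subseteq N_K(v)$ is *good* for $v$ if it meets all clauses of $v$. A player without clauses is a *dummy*.

We often describe the good sets directly. Any upward-closed family containing $N_K(v)$ can be expressed by taking the complements of its non-members as clauses. Moreover, the disjunction of two clause lists $\mathcal C$ and $\mathcal C'$ is expressed by the list $\{C\cup C' : C\in\mathcal C,\ C'\in\mathcal C'\}$.

In the unilateral version, each player $v$ buys the edges to a set $X_v\subseteq N_K(v)$. Let $I_v=\{u: v\in X_u\}$. A *completion* for $v$ is a set $X$ such that $I_v\cup X$ is good. An NE is a profile in which every $X_v$ is a completion of minimum size. In an NE, dummies buy nothing and no edge is bought twice.

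For a set $F$ of edges of $K$, a clause of $v$ is *covered* if it contains an $F$-neighbor of $v$. Let $\operatorname{unc}_F(v)$ be the number of uncovered clauses of $v$. An edge $uv$ of $K$ is *critical* for $v$ if some clause of $v$ contains $u$ but no other $F$-neighbor of $v$. We call $F$ *pairwise stable* if it consists of exactly those edges that are critical for both endpoints.

The following observation connects these notions with costs.

**Lemma 1.** *Let $0<b<\pi<\mu$. Suppose that $v$ pays $\pi$ per edge and that its remaining cost is a constant plus $\mu\operatorname{unc}_F(v)-b\deg_F(v)$.*

1. *With unilateral purchases, the best responses of $v$ are exactly its minimum completions.*
2. *With bilateral payments, $v$ strictly prefers to have an edge if it is critical for $v$, and strictly prefers not to have it otherwise.*

*Proof.* Paying for a new edge changes the cost by $\pi-b>0$ if it covers no additional clause, and by at most $\pi-b-\mu<0$ otherwise. This gives (2). It also shows that every best response is a completion disjoint from $I_v$. The cost of such a completion $X$ is a constant plus $(\pi-b)|X|$. ∎

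### 2.1 Nash Equilibria

Let $k=150$ and $P=318$. The game $\Gamma_0$ has three groups $V_0,V_1,V_2$ of $k$ players each, with indices modulo 3, and a set $D$ of $P$ dummies. All pairs of players are adjacent in $K$, except for pairs of dummies. A set $T$ is good for $v\in V_i$ if it satisfies at least one of the conditions
$$\text{(on)}\quad T\supseteq (V_i\setminus\{v\})\cup V_{i+1},\qquad\qquad \text{(off)}\quad 3|T\cap D|+2|T\cap V_{i-1}|\ge 3P.$$
Intuitively, if a group is on, then the next group can cheaply be off.

**Theorem 2.** *The covering game $\Gamma_0$ has no NE.*

*Proof.* Suppose that there is an NE. Call a player *full* if its neighborhood satisfies (on), and let $x_i$ be the number of full players in $V_i$. Condition (on) can always be met with $2k-1=299$ edges, so nobody buys more than that. Every $v\in V_i$ has two properties.

- (a) If $v$ is not full, then it buys no edge to $V_i\cup V_{i+1}$, since such edges do not contribute to (off).
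- (b) Player $v$ buys at most two edges to $V_{i-1}$. If $v$ is full, then it needs none. Otherwise, three such edges could be replaced by edges to two unused dummies, which exist because $P\ge 299+2$.

By (a), the set $I_v\cap V_{i-1}$ contains only full players. By (b), it misses at most two of the full players of $V_{i-1}$. Hence,
$$x_{i-1}-2\le |I_v\cap V_{i-1}|\le x_{i-1}.$$
Let $\beta_i=P-\frac23x_{i-1}$. A player of $V_i$ that is not full satisfies (off), so it buys at least $\beta_i$ edges. On the other hand, every player of $V_i$ can satisfy (off) with at most $\lceil \beta_i+\frac43\rceil\le\beta_i+2$ dummies, so it buys at most $\beta_i+2$ edges.

Suppose that $v\in V_i$ is not full. All full players of $V_i$ are adjacent to $v$, and by (a) they pay for these edges. So $v$ could become full by buying at most $2k-1-x_i$ edges. Thus,
$$x_i<k\quad\Longrightarrow\quad \beta_i\le 2k-1-x_i. \tag{1}$$

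Next, we count what the full players of $V_i$ buy. By (a), they pay for all $\binom{x_i}{2}+x_i(k-x_i)$ edges inside $V_i$ that have a full endpoint. They also have $x_ik$ edges to $V_{i+1}$, and by (b) they pay for all but at most $2k$ of these. Averaging over the full players yields
$$x_i\ge1\quad\Longrightarrow\quad \beta_i+2\ \ge\ 2k-\frac{x_i+1}{2}-\frac{2k}{x_i}. \tag{2}$$

If $1\le x_i<k$, then (1) and (2) together give $x_i(x_i-3)\le4k=600$. Therefore, every group satisfies $x_i\le26$ or $x_i=k$.

If $x_{i-1}\le26$, then $\beta_i>300$, and (1) forces $x_i=k$. If $x_{i-1}=k$, then $\beta_i=218$. In this case $x_i=k$ would turn (2) into the false inequality $220\ge222.5$. Hence, $x_i=k$ if and only if $x_{i-1}\ne k$. This is impossible on a cycle of length three. ∎

Now we attach a switch that can disable $\Gamma_0$.

**Theorem 3.** *Deciding whether a covering game has an NE is $\Sigma_2^p$-hard.*

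*Proof.* Given a 3-CNF formula $\varphi(\xi,\zeta)$, it is $\Sigma_2^p$-complete to decide whether some assignment $\xi$ makes $\varphi(\xi,\cdot)$ unsatisfiable [17, 18]. Let $m$ be the number of $\zeta$-variables. By adding unused variables, we may assume $m\ge k$.

We extend $\Gamma_0$ by a set $Q$ of $k(2k-1)+1$ *checkers*, each adjacent to all of $V_0$. The players of $V_0$ get a third way of having a good set, namely
$$\text{(stop)}\quad T\supseteq Q.$$
Each checker $c$ has the following private neighbors:

- $m+1-k$ *padding* dummies;
- one dummy for each literal of a $\zeta$-variable;
- one player for each literal of a $\xi$-variable. This player is also adjacent to a dummy of its own, and its only clause consists of its two neighbors.

A set $T$ is good for $c$ if at least one of the following holds.

- (signal) $T$ contains $V_0$, all padding dummies of $c$, and a literal of every $\xi$-variable.
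- (refute) $T$ contains a literal of every $\zeta$-variable and a literal of every clause of $\varphi$.

Both conditions are clause lists of polynomial size, and so is their disjunction. The clause lists of $V_0\cup V_1\cup V_2$ have constant size. Thus, the construction takes polynomial time.

*Suppose that $\varphi(\xi,\cdot)$ is unsatisfiable for some $\xi$.* Consider the following profile.

- Each $\xi$-literal buys the edge to its checker if it is true under $\xi$, and the edge to its dummy otherwise.
- Each checker buys the $m+1$ edges to $V_0$ and to its padding dummies.
- The players of $V_0$ buy nothing.
- The players of $V_1$ buy all edges to $V_2$, and each edge inside $V_1$ is bought by one endpoint.
- Each player of $V_2$ buys $218$ edges to $D$.

The literal players and the players of $V_0$ clearly buy minimum completions. A checker needs all of its $m+1$ edges for (signal). Meeting (refute) with at most $m$ edges would require buying exactly one literal per $\zeta$-variable and nothing else, which would satisfy $\varphi(\xi,\cdot)$. A player of $V_1$ buys exactly what it lacks for (on), and (off) would take at least $318$ edges. A player of $V_2$ needs $218$ edges for (off) and $299$ for (on). So the profile is an NE.

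*Suppose that $\varphi(\xi,\cdot)$ is satisfiable for every $\xi$, and assume that there is an NE.* The players of $V_0$ buy at most $k(2k-1)$ edges in total. Hence, there is a checker $c$ to which none of them buys an edge.

We claim that the neighborhood of $c$ satisfies (refute). Otherwise it satisfies (signal). Then it contains the literals of some assignment $\xi$, and $c$ pays for all $m+1$ edges to $V_0$ and to its padding dummies. Replacing these by the $m$ literals of a satisfying assignment of $\varphi(\xi,\cdot)$ gives a smaller completion. This proves the claim.

Consequently, $c$ buys no edge to $V_0$ either. So no player of $V_0$ satisfies (stop), and none of them buys an edge to $Q$. The profile then restricts to an NE of $\Gamma_0$, contradicting Theorem 2. ∎

### 2.2 Pairwise Stability

In the bilateral version either endpoint can veto an edge, which allows a much simpler argument.

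**Theorem 4.** *Some covering game with three players has no pairwise stable edge set. Deciding whether a covering game has one is NP-hard.*

*Proof.* A *kernel* of a digraph is a node set $J$ such that a node belongs to $J$ if and only if it has no out-neighbor in $J$. Deciding whether a kernel exists is NP-complete [4]. Replacing every arc by a directed path of length three preserves the answer, so we may assume that there are no antiparallel arcs.

Let $K$ be the underlying graph of the digraph, and let $N^+(v)$ be the set of out-neighbors of $v$. Give $v$ the clause $\{x\}$ for each $x\in N^+(v)$, and the clause $\{u\}\cup N^+(v)$ for each in-neighbor $u$.

An arc $u\to v$ is always critical for $u$. It is critical for $v$ if and only if $F$ contains no arc leaving $v$. Hence, if $F$ is pairwise stable, then the nodes without an outgoing arc in $F$ form a kernel. Conversely, the arcs entering a kernel form a pairwise stable set. Finally, the directed triangle has no kernel. ∎

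## 3 Unweighted Host Networks

We now prove our main result.

**Theorem 5 (Unweighted Hosts).**

1. *For $\alpha\le1$, every unweighted host network has an NE and a pairwise stable network.*
2. *For every $\alpha>1$, some unweighted host network has no NE, and deciding existence is $\Sigma_2^p$-complete.*
3. *For every $\alpha>1$, some unweighted host network has no pairwise stable network, and deciding existence is NP-complete.*

*Proof of (1).* Take $G=H$. In the unilateral game, let each edge be bought by one endpoint. Dropping $j$ edges saves $j\alpha\le j$ and increases the distance to $j$ former neighbors. ∎

For the other two parts, we turn a covering game $\Gamma$ into a host network $H_\Gamma$. Let $w=\lceil\alpha\rceil-1$ and $M=\lfloor\alpha\rfloor+1$, so that
$$1\le w<\alpha<M\qquad\text{and}\qquad 2w\ge\alpha.$$
The host contains the graph $K$, whose edges we call *optional*. We add *heavy* nodes $t_v$ and $y_v$ for every player $v$, and a heavy node $z_{v,C}$ for every clause $C$ of $v$. They are connected by the edges
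$$vt_v,\qquad t_vy_v,\qquad uy_v\ \text{ for all players } u\neq v,\qquad y_vz_{v,C},\qquad uz_{v,C}\ \text{ for all } u\in C.$$
Finally, we attach $w-1$ leaves to every player and $M-1$ leaves to every heavy node. Let $B$ be the set of all edges that are not optional.

Consider a network $B\cup F$ with $F\subseteq E(K)$, and a player $v$.

- Another player $u$ has distance 1 from $v$ if $uv\in F$. Otherwise it has distance 2, via the $y$-node of a third player.
- Every heavy node other than the nodes $z_{v,C}$ has distance at most 2 from $v$ in $B$. No optional edge changes this distance.
- The node $z_{v,C}$ has distance 2 if $C$ is covered. Otherwise it has distance 3, via $t_v$ and $y_v$.

Including the leaves, we obtain
$$d_{B\cup F}(v,V)=c_v-w\deg_F(v)+M\operatorname{unc}_F(v), \tag{3}$$
where $c_v$ does not depend on $F$. So Lemma 1 applies with $(b,\pi,\mu)=(w,\alpha,M)$.

Every connected network contains all leaf edges. Therefore:

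> $(*)$ An agent gains at least $M>\alpha$ from a missing host edge to a heavy node.

*Proof of (2).* By Theorems 2 and 3, it suffices to show that $H_\Gamma$ has an NE if and only if $\Gamma$ has one.

Every edge of $B$ has a heavy endpoint or is a leaf edge. By $(*)$, every NE of $H_\Gamma$ therefore contains $B$. Each player can change its optional edges while keeping its other edges. By (3) and Lemma 1, the optional purchases form an NE of $\Gamma$.

Conversely, take an NE of $\Gamma$ and buy the optional edges accordingly. Let each leaf buy its edge. Let every other edge of $B$ be bought by an endpoint whose opposite endpoint is heavy. By connectivity and $(*)$, any best response of any agent keeps all edges of $B$ that this agent buys. Only the players have further choices, and by (3) and Lemma 1 their choices are optimal. ∎

*Proof of (3).* Consider any connected network and an edge of $B$ that is not a leaf edge. We compare the network with and without this edge.

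- If both endpoints are heavy, then both gain more than $\alpha$ by $(*)$.
- The edge $vt_v$ lies in no triangle. So $t_v$ gains at least $2w\ge\alpha$, while $v$ gains more than $\alpha$.
- Any other edge has the form $vx$, where $v$ is a player and $x$ is $y_u$ or $z_{u,C}$ for some $u\ne v$. Again $v$ gains more than $\alpha$. The nodes $x$ and $t_v$ are not adjacent in the host, and $v$ is their only common neighbor. Hence, provided that $vt_v$ is present, $x$ gains at least $M>\alpha$.

It follows that every pairwise stable network contains $B$, and that nobody profits from deleting an edge of $B$ in a network that contains $B$. By (3) and Lemma 1, the network $B\cup F$ is pairwise stable if and only if $F$ is pairwise stable in $\Gamma$. Theorem 4 completes the proof. ∎

The same construction covers edge prices that grow with $n$.

**Corollary 6.** *There is a constant $c>0$ such that, whenever $1<\alpha\le cn$, some unweighted host with $n$ nodes has no NE and some unweighted host with $n$ nodes has no pairwise stable network.*

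*Proof.* For the two fixed games of Theorems 2 and 4, the host $H_\Gamma$ has $O(\alpha)$ nodes. Attaching further leaves to one node $t_v$ only changes the constants in (3) and preserves all lower bounds on gains. ∎

## 4 Complete Host Networks

On a complete host, agents can bypass a construction by buying edges that it does not intend. We rule this out first for two lengths and then for arbitrary edge prices.

### 4.1 Lengths One and Two

The next theorem shows that the existence results of [2] for $\alpha\le1$ and $\alpha\ge3$ cannot be extended to any other edge price.

**Theorem 7 (1-2 Hosts).** *For every $1<\alpha<3$, some 1-2 host has no NE, and deciding existence is $\Sigma_2^p$-complete.*

Fix $1<\alpha<3$ and a covering game $\Gamma$. Besides the players, the host has *core nodes*: a node $y_v$ for every player $v$, and two *clause nodes* for every clause of every player. It also has two *hubs* $g,g'$, and two nodes $p_x,p'_x$ for every core node $x$. The following pairs have length 1.

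- *Optional edges:* the edges of $K$.
- *Core edges:* $y_uy_v$ and $uy_v$ for all players $u\ne v$. Moreover, for each clause node $z$ of a clause $C$ of $v$, the edge $y_vz$ and the edges $uz$ with $u\in C$.
- *Frame edges:* the edge $gg'$ and, for each core node $x$, the edges of the path $g,p_x,x,p'_x,g'$.

All other pairs have length 2. A *1-pair* is a pair of length 1. The *1-edges* and *2-edges* of a network are its edges of length 1 and 2. Let $B$ consist of the core and frame edges. Two properties follow by inspection.

- (B1) No frame edge lies on a cycle of at most four 1-pairs.
- (B2) All distances in $B$ are at most 3, with one exception: a player $v$ has distance 4 from $p_z$ and $p'_z$ if $z$ is one of its own clause nodes. Covering the clause reduces this distance to 3.

We also use two simple rules.

- (R1) In an NE, the nodes of a 1-pair have distance at most 3. Otherwise, either of them would gain at least $3>\alpha$ from the edge.
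- (R2) If $uv$ is a 1-pair and the 1-edge $vx$ is present, then a best response of $u$ contains no 2-edge $ux$. Indeed, using $uv$ instead is cheaper and increases no distance.

First, we show that a 2-edge can rarely stand in for a missing 1-edge. Call a node *bare* if it has no incident 1-edge in the network.

**Lemma 8.** *Let $G$ be an NE network that misses the 1-pair $uv$ but contains a 2-edge $ux$ and a 1-edge $xv$. Then $u$ is bare, and $xv$ is the only 1-edge at $v$. Moreover, $d_{G-ux}(x,u)\ge6$, and $d_G(v,t)\le1+d_G(u,t)$ for all $t\ne u$.*

*Proof.* Write $d=d_G$. By (R2), the edge $ux$ is bought by $x$. So the loss of $x$ from deleting it is at least $2\alpha$.

Let $\gamma(t)=\max\{0,\ d(v,t)-1-d(u,t)\}$. The gain of $v$ from buying $uv$ is $\sum_t\gamma(t)$, so this sum is at most $\alpha$. Suppose that some shortest path from $v$ to $t$ avoids $ux$. Then deleting $ux$ increases the distance from $x$ to $t$ by at most $\gamma(t)$. Indeed, an increase requires $d(x,t)=2+d(u,t)$, and the new distance is at most $1+d(v,t)$.

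If $d(u,v)=2$, then no shortest path from $v$ uses $ux$, and the total loss of $x$ is at most $\alpha$. This is a contradiction, so $d(u,v)=3$. Then $\gamma(u)=2$, which implies $\alpha\ge2$. Since $\alpha<3$ and distances are integers, $\gamma(t)=0$ for all $t\neq u$. Considering the purchase of $uv$ by $u$ gives, in the same way, $d(u,t)\le1+d(v,t)$ for all $t\ne v$.

Thus, shortest paths from $v$ to nodes other than $u$ avoid $u$. Deleting $ux$ therefore only changes the distance from $x$ to $u$, and we get $d_{G-ux}(x,u)\ge2+2\alpha\ge6$.

If there were a 1-edge $us$, then $d(v,s)\le2$. If there were a 1-edge $vs$ with $s\ne x$, then $d(u,s)\le2$. In both cases we obtain a walk from $x$ via $v$ and $s$ to $u$ that avoids $ux$ and has length at most 4. This is a contradiction. ∎

**Lemma 9.** *Every NE network $G$ contains $B$.*

*Proof.* Suppose that a frame edge is missing. By (R1) and (B1), its endpoints are joined by a path consisting of a 2-edge and a 1-edge. By Lemma 8, one endpoint is bare and the other has exactly one 1-edge. So all frame edges are present once we show that no hub, no core node, and no node $p_x$ or $p'_x$ is bare.

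Let $u$ be such a bare node, and let $uv$ and $uv'$ be two of its frame edges. Then $v$ and $v'$ each have exactly one 1-edge, say $vs$ and $v's'$, and $G$ contains the 2-edges $us$ and $us'$. By (B1), we have $s\ne s'$. We claim that
$$d_G(v,s')\le3\qquad\text{and}\qquad d_G(s,s')\ge4. \tag{4}$$
The first bound is part of Lemma 8. If the second failed, then a shortest path from $s$ to $s'$ followed by $s'u$ would avoid $us$ and have length at most 5, again contradicting Lemma 8. We now distinguish three cases.

*A hub is bare.* By symmetry, let it be $g$. Choose $v=p_y$ and $v'=p_{y'}$, where $y,y'$ are the $y$-nodes of two players. Then $s=y$ and $s'=y'$ form a 1-pair, so (4) contradicts (R1). Hence, no hub is bare and $gg'$ is present.

*A core node $x$ is bare.* Choose $v=p_x$ and $v'=p'_x$. Then $s=g$ and $s'=g'$ are adjacent, contradicting (4).

*A node $p_x$ is bare.* The case of $p'_x$ is symmetric. Choose $v=x$ and $v'=g$, so that $s'=g'$. By (4), we have $d_G(x,g')=3$, and no shortest path from $x$ to $g'$ starts with $xs$. Such a path thus consists of a 2-edge followed by a 1-edge.

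The node $p'_x$ is bare as well, since otherwise both of its frame edges would be present and $d_G(x,g')=2$. Therefore, $gg'$ is the only 1-edge at $g'$, and the 2-edge above is $xg$. This gives $d_G(s,g)\le3$. But (4), applied to $p'_x$, gives $d_G(s,g)\ge4$.

So all frame edges are present. Finally, suppose that a core edge $ux$ is missing, where $x$ is a core node. Since $x$ has two 1-edges, Lemma 8 excludes the 2-edges $up_x$ and $up'_x$. Hence, $p_x$ and $p'_x$ have distance at least 3 from $u$. Buying $ux$ brings $u$ closer to $x$, $p_x$ and $p'_x$, a gain of at least $3>\alpha$. ∎

*Proof of Theorem 7.* We show that the host has an NE if and only if $\Gamma$ has one. We begin with three facts about networks that contain $B$.

(i) *A best-responding agent $a$ that is not a player buys no 2-edge.* Deleting a 2-edge $ab$ increases the distance to $b$ by at most $d_B(a,b)-2$. It increases the distance to any other node $t$ by at most $\max\{0,d_B(a,t)-3\}$. By (B2), at most one node has distance 4 from $a$ in $B$. So the total loss is at most $2<2\alpha$.

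(ii) *If only players buy 2-edges, then a best-responding player $v$ has all its clauses covered and buys no 2-edge.* Suppose that a clause $C$ of $v$ is uncovered, and let $u\in C$. By (R2), $v$ has no 2-edge to either clause node of $C$, so both have distance 3 from $v$. Buying $vu$ brings these two nodes and $u$ closer, a gain of at least $3>\alpha$. Hence, all clauses are covered. By (B2), $v$ then reaches every node within distance 3 along 1-edges, and a 2-edge gains at most 1.

(iii) *If there are no 2-edges and all clauses of $v$ are covered, then $d_G(v,V)$ is a constant minus the number of optional edges at $v$.* Indeed, all core nodes have distance 1 or 2 from $v$, as determined by $B$. The nodes $p_x$ and $p'_x$ are one step further than $x$, and the hubs have distance 3. Other players have distance 1 or 2. Since $\alpha>1$, a smaller completion is thus always cheaper.

By Lemma 9 and (i)–(iii), the optional purchases in any NE of the host form an NE of $\Gamma$.

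Conversely, take an NE of $\Gamma$ and add $B$. Let each core edge be bought by an endpoint whose opposite endpoint is a core node. Let $p_x$ and $p'_x$ buy their frame edges, and let $g$ buy $gg'$.

For every edge $ab\in B$ bought by $a$, the node $b$ has two further neighbors $t_1,t_2$ in $B$ such that $a,b,t_j$ is the only path of at most two 1-pairs from $a$ to $t_j$. For a core edge, take $p_b$ and $p'_b$. For a frame edge, $b$ has degree at least 3 in $B$, and by (B1) any two other neighbors work.

Suppose that a best response of $a$ omits $ab$. By (R2), it contains no 2-edge to $t_1$ or $t_2$, and no other agent buys 2-edges. So adding $ab$ gains at least 3, a contradiction. Hence, every best response preserves $B$. By (i)–(iii), the current strategies are best responses. Theorems 2 and 3 complete the proof. ∎

### 4.2 Arbitrary Metrics

With arbitrary metrics, no edge price guarantees an equilibrium in either game.

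**Theorem 10 (Metric Hosts).** *Let $\alpha>0$.*

1. *Some metric host has no NE, and deciding existence is $\Sigma_2^p$-complete.*
2. *Some metric host has no pairwise stable network, and deciding existence is NP-complete.*

*Proof.* We treat both games together and call an NE or a pairwise stable network *stable*, as appropriate. Let $w=1$ in the unilateral game and $w=\lceil2\alpha\rceil$ in the bilateral game. Choose a rational $0<\delta\le\frac1{10}$ with $w\delta<\alpha$, and an integer $M\ge3\alpha/\delta$. Given a covering game $\Gamma$, we build a metric host that has a stable state if and only if $\Gamma$ has one.

**Sites.** The *sites* are the players, a hub $g$, and a site $z_{v,C}$ for each clause $C$ of each player $v$. The network $B$ joins $g$ to every player with length 1. It joins $z_{v,C}$ to every player $u\ne v$, with length 1 if $u\in C$ and with length $1+\delta$ otherwise. The edges of $K$ are *optional* and have length $2-\delta$. We equip the sites with the shortest-path metric of $B\cup K$.

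In $B$, two players have distance 2. The *clause pairs* $(v,z_{v,C})$ have distance 3, and all other pairs have distance at most $2+2\delta$. A path with an optional edge and at least one more edge has length at least $3-\delta>2+2\delta$. Hence, in any network on the sites that contains $B$, the distances equal those of $B$ with only two exceptions:

- an optional pair is closer by $\delta$ if it is joined by an edge;
- a clause pair is closer by $\delta$ if it is joined by an edge or the clause is covered.

**Agents.** Replace each site by a star whose edges have length $\eta$ and whose center takes the place of the site. The star has $w$ nodes for a player and $M$ nodes for any other site. The host is the resulting shortest-path metric.

Let $G$ be stable. Then $d_G(p,q)\le(1+\alpha)\ell(pq)$ for all agents $p,q$, since otherwise both would profit from the edge $pq$. For small $\eta$, the agents of a site are thus connected within the site by paths of length $O(\eta)$. Let $\bar G$ arise from $G$ by contracting the sites. Evaluating costs in $\bar G$ causes an error of $O(n^2\eta)$, also after deviations that only change edges between sites. All improvements below are at least a positive constant depending only on $\alpha$. So we choose $\eta=c/n^2$ for a sufficiently small rational $c=c(\alpha)>0$ and argue in $\bar G$.

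**From the host to $\Gamma$.** Suppose that $\bar G$ misses an edge of $B$. Its sites then have distance at least 2, and its price is at most $1.1\alpha$. Its player endpoint gains at least $M(1-\delta)>1.1\alpha$ from it. In the bilateral game, the other endpoint gains at least $w(1-\delta)\ge1.8\alpha$. Hence, $\bar G$ contains $B$.

Every edge between sites costs at least $\alpha$. So $\bar G$ has no parallel edges, and outside $B$ it can only join optional pairs and clause pairs. An edge joining a clause pair gains at most $w\delta<\alpha$ for its endpoint in $z_{v,C}$, so this endpoint does not pay for it. This excludes the edge in the bilateral game. In the unilateral game, $v$ does not buy it either, since an edge to a member of $C$ is cheaper by $\alpha$ and at least as useful.

Thus, $\bar G=B\cup F$ with $F\subseteq E(K)$. The distance sum of an agent in the player site $v$ is a constant plus
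$$M\delta\operatorname{unc}_F(v)-w\delta\deg_F(v).$$
Since $w\delta<\alpha(2-\delta)<M\delta$, Lemma 1 applies. In the unilateral game each player site is a single agent, so the optional purchases form an NE of $\Gamma$. In the bilateral game, $F$ is pairwise stable in $\Gamma$.

**From $\Gamma$ to the host.** Take a stable state of $\Gamma$ with edge set $F$. Build all star edges, and build $B\cup F$ between the centers.

In the bilateral game, the star edges are bridges. The estimates above show that nobody deletes an edge of $B$ or $F$. A new edge can only shorten a distance if it joins the sites of a clause pair or of an optional pair outside $F$. It is then rejected by its endpoint in the clause site, or by an endpoint for whose site it is not critical. That endpoint gains at most $w\delta<\alpha$.

In the unilateral game, let the leaves buy the star edges, and let the players buy the edges of $B$. All clauses are covered, so every agent that is not a player is at its metric distance from all agents. Among these agents, the centers pay nothing, and the leaves pay $\alpha\eta$, the least amount that connects them. So they play best responses.

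A best response of a player buys edges only to centers, since moving an edge from a leaf to its center is cheaper and increases no distance. By the estimates above, it keeps the player's edges of $B$ and otherwise buys only optional edges. By Lemma 1, the current minimum completion is optimal.

The construction has polynomial size, so Theorems 2, 3 and 4 finish the proof. ∎

## 5 Conclusion

We determined all edge prices for which Nash equilibria are guaranteed on unweighted, 1-2, and metric host networks, and we showed that deciding existence is $\Sigma_2^p$-complete for all other prices. For pairwise stability on unweighted and metric hosts, we obtained the corresponding classification with NP-completeness. This sharpens the contrast with the Social Distancing Network Creation Game [9]. For $1<\alpha\le cn$ with a small constant $c$, agents who want to be far apart have a stable state on every host network, whereas agents who want to be close may have none.

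Several questions remain. Our host without a pairwise stable network has 27 nodes for $1<\alpha<2$, but our hosts without an NE are very large, and small examples would be instructive. Corollary 6 covers edge prices up to a constant fraction of $n$, and we do not know how far non-existence extends beyond that. Finally, our constructions use nodes of high degree and dense subnetworks. Do equilibria always exist on planar hosts or on hosts of bounded degree?

## References

[1] J. Berger, T. Friedrich, P. Lenzner, P. Machaira, J. Ruff. Strategic network creation for enabling greedy routing. arXiv:2403.15307.

[2] D. Bilò, T. Friedrich, P. Lenzner, A. Melnichenko. Geometric network creation games. SPAA 2019. arXiv:1904.07001.

[4] V. Chvátal. On the computational complexity of finding a kernel. Report CRM-300, Université de Montréal, 1973.

[5] J. Corbo, D. Parkes. The price of selfish behavior in bilateral network formation. PODC 2005.

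[6] E. D. Demaine, M. Hajiaghayi, H. Mahini, M. Zadimoghaddam. The price of anarchy in cooperative network creation games. STACS 2009. arXiv:0902.1400.

[7] A. Fabrikant, A. Luthra, E. Maneva, C. H. Papadimitriou, S. Shenker. On a network creation game. PODC 2003.

[8] W. Friedemann, T. Friedrich, H. Gawendowicz, P. Lenzner, A. Melnichenko, J. Peters, D. Stephan, M. Vaichenker. Efficiency and stability in Euclidean network design. SPAA 2021. arXiv:2104.11618.

[9] T. Friedrich, H. Gawendowicz, P. Lenzner, A. Melnichenko. Social distancing network creation. arXiv:2204.10423, 2022.

[10] H. Gawendowicz, P. Lenzner, L. Weyand. Cooperation in bilateral generalized network creation. arXiv:2510.00239, 2025.

[11] M. O. Jackson, A. Watts. The evolution of social and economic networks. Journal of Economic Theory 106, 2002.

[12] M. O. Jackson, A. Wolinsky. A strategic model of social and economic networks. Journal of Economic Theory 71, 1996.

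[13] B. Kawald, P. Lenzner. On dynamics in selfish network creation. SPAA 2013.

[14] N. Laoutaris, L. J. Poplawski, R. Rajaraman, R. Sundaram, S.-H. Teng. Bounded budget connection (BBC) games or how to make friends and influence people, on a budget. PODC 2008.

[15] T. Moscibroda, S. Schmid, R. Wattenhofer. On the topologies formed by selfish peers. PODC 2006.

[16] C. H. Papadimitriou, B. Peng. Public goods games in directed networks. EC 2021.

[17] L. J. Stockmeyer. The polynomial-time hierarchy. Theoretical Computer Science 3, 1976.

[18] C. Wrathall. Complete sets and the polynomial-time hierarchy. Theoretical Computer Science 3, 1976.
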